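\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NC}{\mathrm{NC}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{The Remote Point Problem, Commutators,\\ and the Lower Central Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Remote Point Problem (RPP) over a fixed finite group $\mcG$ asks for a point that is far, in Hamming distance, from a given subgroup of $\mcG^n$ of order at most $|\mcG|^k$. Arvind and Srinivasan achieved distance $\Omega(n\log k/k)$, in $\NC^2$ for Abelian $\mcG$ and in polynomial time in general. Volk recently replaced $\log k$ by $\log n$ over finite fields. We show that every nonabelian group admits a much larger distance. Let $k\le\rho n$, where $\rho>0$ depends only on $\mcG$. If $\mcG$ is not nilpotent we achieve the optimal distance $\Omega(n)$. If $\mcG$ is nilpotent of class $c$ and $k\ge\log n$, we achieve $\Omega(n(\log n/k)^{1/c})$, and the exponent $1/c$ cannot be lowered without improving the known bounds over cyclic groups. For Abelian groups, including $\F_2$, we also reach distance $(1-1/|\mcG|-o(1))n$ up to dimension of order $\log n\log\log n$. All these algorithms are deterministic and run in $\NC^2$.
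\end{abstract}

\section{Introduction}

A matrix is rigid if its rows cannot all be approximated by vectors from one subspace of small dimension. Valiant \cite{Val} showed that explicit rigid matrices would give lower bounds for linear circuits. As a step towards constructing them, Alon, Panigrahy and Yekhanin \cite{APY} posed the \emph{Remote Point Problem} (RPP), in which the algorithm sees a $k$-dimensional subspace of $\F_2^n$ and must deterministically find one vector far from it. For $k\le n/2$ a random vector is at distance $\Omega(n)$. Their polynomial-time algorithm achieves $\Omega(n\log k/k)$.

Arvind and Srinivasan \cite{AS} extended the problem to an arbitrary fixed finite group $\mcG$. The input is now a subgroup $\mcH$ of $\mcG^n$, given by generators, whose \emph{dimension} $\log_{|\mcG|}|\mcH|$ is at most $k$. For $k\le n/2$ and any constant $C$ they achieve distance $Cn\log k/k$. Their algorithm is in $\NC^2$ when $\mcG$ is Abelian. For other groups it is sequential, and they ask for a parallel one.

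The distance has improved little since. Chen, Moore and Russell \cite{CMR} constructed expanding generating sets for $\mcG^n$, which \cite{AS} had asked for, but the method of \cite{AS} gives the same distance with these sets. Volk \cite{Volk} obtained $\Omega(n\log n/\max\{k,\log n\})$ in polynomial time over finite fields. When $k$ is a constant fraction of $n$, all these bounds are logarithmic. Li, Ren and Zhong \cite{LRZ} give evidence that the problem over $\F_2$ is hard in a suitable range of parameters, assuming that Learning Parity with Noise resists nondeterministic algorithms.

\subsubsection*{Results of this paper}

We show that the logarithmic barrier is a feature of Abelian groups. Let $\gamma_1=\mcG$ and $\gamma_{j+1}=[\gamma_j,\mcG]$ be the lower central series, let $\gamma_\infty$ be its final term, and put
\[
\rho_j=\frac{\log|\gamma_j|}{\log|\mcG|}\qquad(j=1,2,\ldots,\infty).
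\]
Thus $1=\rho_1\ge\rho_2\ge\cdots\ge\rho_\infty$. We have $\rho_2>0$ exactly when $\mcG$ is nonabelian, and $\rho_\infty>0$ exactly when $\mcG$ is not nilpotent. Below, $\eps$ and $C$ are arbitrary positive constants.

\medskip\noindent\textbf{1.}~~Our main result is that the RPP has $\NC^2$ algorithms with the following guarantees.
\begin{itemize}
\item[(a)] For every group $\mcG$, every fixed $j\ge1$ and all $k\le(\rho_j-\eps)n$, the distance is at least
\[
\min\Bigl\{\Omega(n),\ Cn\Bigl(\frac{\log n}{k}\Bigr)^{1/j}\Bigr\}\qquad\text{(Theorem~\ref{thm:main}).}
\]
\item[(b)] If $\mcG$ is not nilpotent, the distance is at least $\frac12(n-k/\rho_\infty)$. If $\mcG$ is perfect, then on every input it is at least half the largest possible distance (Theorem~\ref{thm:linear}).
\end{itemize}
The case $j=1$ of (a) contains both results of \cite{AS} and gives the parallel algorithm asked for there, with the distance of \cite{Volk}. Over any nonabelian group, the case $j=2$ raises the distance at small constant rate $k/n$ from $\log n$ to $\sqrt{n\log n}$. Over the symmetric groups $S_m$ with $m\ge3$, part (b) raises the distance at $k=n/2$ from $C\log n$ to $n/11$.

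\medskip\noindent\textbf{2.}~~For smaller $k$ we obtain better constants. If $f$ is the index of the Fitting subgroup of $\mcG$, we achieve distance $(1-1/f)n-O(k^{\ell})$, where $\ell$ depends only on $\mcG$ (Theorem~\ref{thm:fitting}). If $\mcG$ is Abelian and $|\mcH|\le n^{(1-\eps)\log\log n}$, we achieve the asymptotically optimal distance $(1-1/|\mcG|-o(1))n$ (Theorem~\ref{thm:abelian}). At the top of this range the bound of \cite{Volk} is of order $n/\log\log n$.

\medskip\noindent\textbf{3.}~~Going substantially further for any group would require progress over cyclic groups (Theorem~\ref{thm:limits}). In this sense the exponents $1/j$, the thresholds $\rho_j$ and the constant $1-1/f$ are all best possible. Over $\F_2$ with $k=n/2$, our distance remains $C\log n$.

\medskip
The idea behind (a) is that a point must be far from $\mcH$ if adjoining it makes $\mcH$ much larger. In an Abelian group one new generator multiplies the order by at most a constant. In a nonabelian group it also brings in its commutators with all the old elements.

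Several ingredients come from earlier work. Lemma~\ref{lem:block} adapts the covering argument of \cite{APY} and the use of small bias spaces in \cite{AS}. Spending time polynomial in $n$ on each short block is Volk's observation \cite{Volk}. Taking commutators to shrink supports is a classical device for subdirect products \cite{Rib,BHMS,Bri} and group codes \cite{For}. Theorem~\ref{thm:abelian} is a deterministic, parallel version of a refutation algorithm of Kothari, Lin and Manohar \cite{KLM}, which builds on Blum, Kalai and Wasserman \cite{BKW}.

\section{Preliminaries}

Throughout, $\mcG$ is a fixed group of order $q\ge2$, logarithms are to base $2$ unless indicated, and $n$ is sufficiently large. Constants may depend on $\mcG$, and those used by an algorithm are taken to be rational. For $\mcH\le\mcG^n$ write $\delta(\mcH)=\log_q|\mcH|$, and let $\Delta(x,\mcH)$ be the least Hamming distance from $x$ to an element of $\mcH$. A \emph{$(k,r)$-algorithm} receives generators of $\mcH$ and a bound $k\ge1$ on $\delta(\mcH)$, and deterministically outputs an $x\in\mcG^n$ with $\Delta(x,\mcH)\ge r$.

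We write $x|_T$ and $\mcH|_T$ for projections onto a set $T$ of coordinates. For pairwise disjoint sets $T_1,T_2,\ldots$ we have
\begin{equation}\label{eq:add}
\Delta(x,\mcH)\ \ge\ \sum_i\Delta(x|_{T_i},\mcH|_{T_i}).
\end{equation}
For $g\in\mcG$ and $z\in\Z_q^b$ put $g^z=(g^{z_1},\ldots,g^{z_b})$. The map $z\mapsto g^z$ is a homomorphism $\Z_q^b\to\mcG^b$.

Commutators are left-normed: $[g,h]=g^{-1}h^{-1}gh$ and $[g_1,\ldots,g_j]=[[g_1,\ldots,g_{j-1}],g_j]$. The commutators with $j$ entries generate $\gamma_j$. A commutator equals $1$ whenever one of its entries does.

\subsection{Some Algorithmic Tools}

We use three known parallel algorithms. The first is due to Arvind, Kurur and Vijayaraghavan and builds on work of Luks \cite{Luks}; see also \cite[Section 7]{AS}.

\begin{theorem}[\cite{AKV}]\label{thm:member}
For fixed $\mcG$, membership in a subgroup of $\mcG^n$ given by generators can be tested in $\NC^2$.
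\end{theorem}

It follows that orders can be computed in $\NC^2$, since
\[
|\mcH|=\prod_{i=1}^n\bigl|\{g\in\mcG:(1,\ldots,1,g)\in\mcH|_{[i]}\}\bigr|.
\]
If only polynomial time is wanted, the Schreier--Sims algorithm can replace Theorem~\ref{thm:member}.

A multiset $Z$ in a finite Abelian group is \emph{$\beta$-biased} if the average over $Z$ of every nontrivial character has absolute value at most $\beta$.

\begin{theorem}[{\cite{AMN}, \cite[Section 4]{AS}}]\label{thm:bias}
Let $A$ be a fixed finite Abelian group. Given $b$ and $1/\beta$ in unary, one can construct in $\NC^2$ a $\beta$-biased multiset in $A^b$ of size polynomial in $b/\beta$.
\end{theorem}

The indicator function of a subgroup $L\le A^b$ is the average of the characters that are trivial on $L$. Hence a $\beta$-biased multiset $Z$ satisfies
\begin{equation}\label{eq:bias}
\Pr_{z\in Z}[z\in L]\ \le\ \frac1{[A^b:L]}+\beta .
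\end{equation}

\begin{theorem}[\cite{Luby}]\label{thm:mis}
A maximal independent set of a graph can be found in deterministic $\NC^2$.
\end{theorem}

\section{Growth of Subgroups and the Remote Point Problem}

We develop two ways of finding a remote point. The first rests on the following certificate.

\begin{lemma}\label{lem:growth}
If $\mcK\le\mcK'\le\mcG^n$ and $x\in\mcG^n$, then $\Delta(x,\mcK)\ge\delta(\langle\mcK',x\rangle)-\delta(\mcK')$.
\end{lemma}

\begin{proof}
Let $E$ be the set of coordinates where $x$ differs from a nearest element of $\mcK$. The groups $\langle\mcK',x\rangle$ and $\mcK'$ have the same projection onto $[n]\setminus E$. The kernel of this projection has order at most $q^{|E|}$, so $|\langle\mcK',x\rangle|\le q^{|E|}|\mcK'|$.
\end{proof}

The next lemma says that dense sets generate large subgroups. Maps are applied to tuples coordinatewise.

\begin{lemma}\label{lem:dense}
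Let $\Gamma\le\mcG$ and let $X$ be a set of size $q$. Let $\phi_1,\ldots,\phi_u:X\to\Gamma$ be maps whose images each contain $1$ and together generate $\Gamma$. For every $\tau>0$ there is an integer $m\ge1$ such that, for all $b\ge1$ and $D\ge0$, the following holds. If $Y_1,\ldots,Y_u\subseteq X^b$ each have size at least $q^{b-D}$, then the subgroup $\mcK$ generated by $\phi_1(Y_1)\cup\cdots\cup\phi_u(Y_u)$ satisfies
\[
\delta(\mcK)\ \ge\ (\log_q|\Gamma|-\tau)\,b-mD .
\]
\end{lemma}

\begin{proof}
For independent uniform $y_1,\ldots,y_u\in X$, the support of $\phi_1(y_1)\cdots\phi_u(y_u)$ contains $1$ and generates $\Gamma$. The random walk with this step distribution therefore converges to the uniform distribution on $\Gamma$. Repeating the sequence $1,\ldots,u$ sufficiently often, we get indices $a_1,\ldots,a_m$ such that $\phi_{a_1}(y_1)\cdots\phi_{a_m}(y_m)$, on independent uniform inputs, takes each value with probability at most $q^\tau/|\Gamma|$.

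Now choose $y_1,\ldots,y_m$ independently and uniformly from $X^b$. The coordinates of the product are independent, so it takes each value in $\Gamma^b$ with probability at most $(q^\tau/|\Gamma|)^b$. With probability at least $q^{-mD}$ we have $y_i\in Y_{a_i}$ for all $i$, and then the product lies in $\mcK$. Thus $|\mcK|\,(q^\tau/|\Gamma|)^b\ge q^{-mD}$.
\end{proof}

The second way gives logarithmic distance on a block of coordinates. As in \cite{APY,AS}, we cover a neighbourhood of the input by a few subgroups. Lemma~\ref{lem:dense} lets us avoid these subgroups using only a small bias space over $\Z_q$, even when $\mcG$ is nonabelian.

\begin{lemma}\label{lem:block}
For every $\eps\in(0,1]$ there is an $\eta\in(0,1)$ such that the following can be done in $\NC^2$, for any constant $C$. Given $n$ in unary, a subgroup $\mcK\le\mcG^b$ with $b\le n$ and $\delta(\mcK)\le(1-\eps)b$, and an integer $1\le s\le\min\{\eta b,C\log n\}$, find an $x\in\mcG^b$ with $\Delta(x,\mcK)>s$.
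\end{lemma}

\begin{proof}
Take $m$ from Lemma~\ref{lem:dense} for $\Gamma=\mcG$, $X=\Z_q$, the maps $z\mapsto g^z$ ($g\in\mcG$), and $\tau=\eps/4$. Put $\lambda=\lceil4q/\eps\rceil$, $\eta=\eps/(12m\lambda)$ and $\ell=\lambda s$. Then $\ell+2\le3\ell\le\eps b/(4m)$, and $2^\ell$ is polynomial in $n$.

Partition $[b]$ into $\ell$ parts of size at most $2b/\ell$. For $A\subseteq[\ell]$, let $\mcK_A$ consist of the points that agree with some element of $\mcK$ outside the parts indexed by $A$. This is the subgroup generated by $\mcK$ and the elements supported on a single coordinate of these parts. Every point within distance $s$ of $\mcK$ lies in some $\mcK_A$ with $|A|\le s$.

Suppose $|A|\le qs$. Then $\delta(\mcK_A)\le(1-\eps)b+2qb/\lambda\le(1-\eps/2)b$. Consider the subgroups $L_{A,g}=\{z\in\Z_q^b:g^z\in\mcK_A\}$. Let $q^D$ be the largest of their indices, attained at $g=g(A)$. Lemma~\ref{lem:dense} gives $(1-\eps/2)b\ge(1-\eps/4)b-mD$, and so $D\ge\eps b/(4m)\ge\ell+2$.

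Let $Z$ be a $2^{-\ell-2}$-biased multiset in $\Z_q^b$. By \eqref{eq:bias}, a random $z\in Z$ lies in $L_{A,g(A)}$ with probability at most $2^{-\ell-1}$. By the union bound, some $z\in Z$ satisfies
\begin{equation}\label{eq:avoid}
g(A)^z\notin\mcK_A\qquad\text{for all $A$ with }|A|\le qs .
\end{equation}
We claim that for this $z$ there is a single $g$ with $g^z\notin\mcK_A$ for all $|A|\le s$. Otherwise each $g\in\mcG$ has a set $A_g$ of size at most $s$ with $g^z\in\mcK_{A_g}$. The union $A$ of these sets has size at most $qs$, and $\mcK_A$ contains $g^z$ for every $g$. This contradicts \eqref{eq:avoid}.

The algorithm constructs $Z$ by Theorem~\ref{thm:bias}. Using Theorem~\ref{thm:member}, it tests in parallel whether $g^z\in\mcK_A$, for all $g\in\mcG$, $z\in Z$ and $|A|\le s$. It outputs the first $g^z$ that lies in none of these subgroups.
\end{proof}

\section{Remote Point Problem for Arbitrary Groups}

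We now combine the two methods, first at constant rate. We arrange blocks of coordinates in a grid and adjoin the elements that are constant on one slice of the grid and trivial elsewhere. If the subgroup grows a lot, one of these elements is remote. If it does not, Lemma~\ref{lem:block} applies to a constant fraction of the blocks.

\begin{lemma}\label{lem:grid}
For every $j\ge1$ and $\eps\in(0,1]$ there are $\eta_1,\eta_2>0$ such that the following can be done in $\NC^2$, for any constant $C$. Given $n$ in unary, a subgroup $\mcK\le\mcG^N$ with $N\le n$ and $\delta(\mcK)\le(\rho_j-\eps)N$, and an integer $1\le s\le\min\{\eta_1N,C\log n\}$, find an $x\in\mcG^N$ with
\[
\Delta(x,\mcK)\ \ge\ \eta_2N(s/N)^{1/j}.
\]
\end{lemma}

\begin{proof}
For $j=1$ this is Lemma~\ref{lem:block}, so let $j\ge2$. Take $m$ from Lemma~\ref{lem:dense} for $\Gamma=\gamma_j$, $X=\mcG$, $\tau=\eps/4$ and the maps
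\[
y\mapsto[y,g_1,\ldots,g_{j-1}]\qquad(g_1,\ldots,g_{j-1}\in\mcG).
\]
Put $\sigma=\eps/(8m)$. Let $\eta$ be the constant of Lemma~\ref{lem:block} with $\sigma$ in place of $\eps$, and set
\[
\eta_1=\eta/2,\qquad t=\lfloor(\eta_1N/s)^{1/j}\rfloor .
\]
Then $t\ge1$, $t=\Theta((N/s)^{1/j})$ and $N/t^{j-1}\ge s/\eta_1$. The implied constants in this proof depend only on $\mcG$, $j$ and $\eps$.

Partition $[N]$ as evenly as possible into blocks $B_u$ indexed by $u\in[t]^{j-1}$. Each has size between $N/(2t^{j-1})$ and $2N/t^{j-1}$. In particular $s\le\eta|B_u|$. For $p\in[j-1]$, $a\in[t]$ and $g\in\mcG$, let $w(p,a,g)\in\mcG^N$ equal $g$ on all blocks $B_u$ with $u_p=a$, and $1$ elsewhere. List these elements as $w_1,\ldots,w_M$, where $M=(j-1)tq$. The algorithm computes in parallel the orders of the groups
\[
\mcK_i=\langle\mcK,w_1,\ldots,w_i\rangle\qquad(0\le i\le M)
\]
and distinguishes two cases.

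\medskip\noindent\emph{Case 1: $\delta(\mcK_M)-\delta(\mcK)\ge\eps N/2$.} Output a $w_i$ for which $[\mcK_i:\mcK_{i-1}]$ is largest. By Lemma~\ref{lem:growth},
\[
\Delta(w_i,\mcK)\ \ge\ \frac{\eps N}{2M}\ =\ \Omega(N/t)\ =\ \Omega\bigl(N(s/N)^{1/j}\bigr).
\]

\noindent\emph{Case 2: $\delta(\mcK_M)-\delta(\mcK)<\eps N/2$.} Put $D_u=|B_u|-\delta(\mcK|_{B_u})$. For $h\in\mcK$ and $g_1,\ldots,g_{j-1}\in\mcG$, the group $\mcK_M$ contains
\[
[\,h,\ w(1,u_1,g_1),\ \ldots,\ w(j-1,u_{j-1},g_{j-1})\,].
\]
At a coordinate outside $B_u$ one of the entries is $1$, and hence so is the commutator. At a coordinate $i\in B_u$ the commutator equals $[h_i,g_1,\ldots,g_{j-1}]$. Apply Lemma~\ref{lem:dense} with every set $Y_a$ equal to $\mcK|_{B_u}$. It shows that $\mcK_M$ has a subgroup supported on $B_u$ of dimension at least $(\rho_j-\eps/4)|B_u|-mD_u$. These subgroups have disjoint supports, so their dimensions add:
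\[
(\rho_j-\eps/2)N\ >\ \delta(\mcK_M)\ \ge\ (\rho_j-\eps/4)N-m\sum_uD_u .
\]
Therefore $\sum_uD_u>2\sigma N$.

Call a block \emph{thin} if $D_u\ge\sigma|B_u|$. The other blocks contribute at most $\sigma N$ to the sum. Since $D_u\le|B_u|$, the thin blocks have total size at least $\sigma N$, so there are at least $\sigma t^{j-1}/2$ of them. The algorithm identifies them by computing orders, runs Lemma~\ref{lem:block} on each in parallel, and fills the remaining coordinates with $1$. By \eqref{eq:add}, the resulting point has distance at least
\[
\sigma t^{j-1}s/2\ =\ \Omega\bigl(s(N/s)^{1-1/j}\bigr)\ =\ \Omega\bigl(N(s/N)^{1/j}\bigr).\qedhere
\]
\end{proof}

To handle smaller $k$ we split the coordinates into intervals of length $O(k)$, as in \cite{APY}. Following \cite{Volk}, we allow $s$ to be of order $\log n$ on each interval.

\begin{theorem}\label{thm:main}
Let $\mcG$ be any finite group of order at least $2$, and let $j\ge1$ and $\eps>0$. There is an $\eta>0$ such that, for every constant $C$ and all $1\le k\le(\rho_j-\eps)n$, the RPP over $\mcG$ has an $\NC^2$ $(k,r)$-algorithm with
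\[
r=n\cdot\min\Bigl\{\eta,\ C\Bigl(\frac{\log n}{k}\Bigr)^{1/j}\Bigr\}.
\]
\end{theorem}

\begin{proof}
We may assume $\eps<\rho_j$. Fix a rational $\rho$ between $\rho_j-\eps$ and $\rho_j-\eps/2$, and take $\eta_1,\eta_2$ from Lemma~\ref{lem:grid} for $\eps/2$. Put $N_0=\max\{\lceil k/\rho\rceil,\lceil1/\eta_1\rceil\}$, so that $N_0\le n$ and $N_0=O(k)$. Partition $[n]$ into intervals with lengths between $N_0$ and $2N_0$.

On an interval of length $N$, the projection of $\mcH$ has dimension at most $k\le(\rho_j-\eps/2)N$. Apply Lemma~\ref{lem:grid} to it with $s=\min\{\lfloor\eta_1N\rfloor,\,C'\lceil\log n\rceil\}$, where $C'$ is an integer constant. The distance obtained is at least
\[
N\cdot\min\bigl\{\eta_2(\eta_1/2)^{1/j},\ \eta_2(C'\log n/N)^{1/j}\bigr\}.
\]
Set $\eta=\eta_2(\eta_1/2)^{1/j}$. As $N=O(k)$, the second term in the minimum is at least $C(\log n/k)^{1/j}$ when $C'$ is large enough. We treat all intervals in parallel and add the distances by \eqref{eq:add}.
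\end{proof}

If $\mcG$ is nilpotent of class $c$, then $\rho_c>0$ and we may take $j=c$. This gives the bound in the abstract.

\section{RPP over Non-Nilpotent Groups}

When $\gamma_\infty\ne1$, Theorem~\ref{thm:main} applies for every $j$ and gives distance $n^{1-1/j}$. To reach linear distance we use the following known variant of Ribet's lemma \cite{Rib,BHMS}, whose short proof we include.

\begin{lemma}\label{lem:pairs}
Suppose the projection of $\mcK\le\mcG^T$ onto each set of one or two coordinates is surjective. Then $\mcK$ contains $\gamma_\infty^T$.
\end{lemma}

\begin{proof}
Fix $i\in T$, let $r=|T|+1$, and take any $g_1,\ldots,g_r\in\mcG$. By hypothesis we can choose $h_1,\ldots,h_r\in\mcK$ so that $h_p$ equals $g_p$ at $i$, and so that at each other coordinate at least one $h_p$ equals $1$. Then $[h_1,\ldots,h_r]$ equals $[g_1,\ldots,g_r]$ at $i$ and $1$ elsewhere. Hence $\mcK$ contains the copy of $\gamma_r\ge\gamma_\infty$ at coordinate $i$.
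\end{proof}

\begin{theorem}\label{thm:linear}
If $\mcG$ is not nilpotent, the RPP over $\mcG$ has an $\NC^2$ $\bigl(k,\frac12(n-k/\rho_\infty)\bigr)$-algorithm for every $k$. If $\mcG$ is perfect, then on every input $\mcH$ the output $x$ satisfies $\Delta(x,\mcH)\ge\frac12\max_y\Delta(y,\mcH)$.
\end{theorem}

\begin{proof}
Call a set $S$ of one or two coordinates \emph{deficient} if $\mcH|_S\ne\mcG^S$. Find the deficient sets by Theorem~\ref{thm:member}. Apply Theorem~\ref{thm:mis} to their intersection graph to get a maximal family $S_1,\ldots,S_m$ of disjoint deficient sets. Output any $x$ with $x|_{S_i}\notin\mcH|_{S_i}$ for all $i$. By \eqref{eq:add}, $\Delta(x,\mcH)\ge m$.

The set $T$ of remaining coordinates has size at least $n-2m$ and has no deficient subset. By Lemma~\ref{lem:pairs}, $\mcH|_T$ contains $\gamma_\infty^T$. Thus $k\ge\rho_\infty(n-2m)$, which is the first claim. If $\mcG$ is perfect then $\gamma_\infty=\mcG$, so $\mcH|_T=\mcG^T$ and every point is within distance $2m$ of $\mcH$.
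\end{proof}

For small $k$ the constant $\frac12$ can often be improved. Let $\mcF$ be the Fitting subgroup of $\mcG$, that is, its largest nilpotent normal subgroup, and let $f=[\mcG:\mcF]$. It is a standard fact that $\mcF$ is the intersection of the centralizers of the chief factors of $\mcG$ \cite[Section 5.2]{Rob}. Fix $\ell\ge1$ chief factors whose centralizers have intersection $\mcF$.

\begin{theorem}\label{thm:fitting}
For every $k$, the RPP over $\mcG$ has an $\NC^2$ $(k,r)$-algorithm with
\[
r=(1-1/f)\bigl(n-(k\log q)^\ell\bigr).
\]
\end{theorem}

\begin{proof}
Let $\pi_i:\mcH\to\mcG$ be the $i$th projection. If $\pi_i$ is not onto, choose $x_i$ outside its image. Such a coordinate contributes $1$ to the distance. Divide the other coordinates into classes according to the subgroup $\pi_i^{-1}(\mcF)$ of $\mcH$. Two of them are in the same class exactly when the corresponding image of $\mcH$ in $(\mcG/\mcF)^2$ has order $f$, so the classes can be found in $\NC^2$.

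We first count the classes. If $\pi_i$ is onto and $U/V$ is a chief factor of $\mcG$, then $\pi_i^{-1}(U)/\pi_i^{-1}(V)$ is a chief factor of $\mcH$ with centralizer $\pi_i^{-1}(C_{\mcG}(U/V))$. By the Jordan--H\"older theorem for groups with operators, it is $\mcH$-isomorphic to a factor of one fixed chief series of $\mcH$. That series has at most $\log|\mcH|\le k\log q$ factors, and $\mcH$-isomorphic factors have the same centralizer. So $\pi_i^{-1}(\mcF)$ is an intersection of $\ell$ subgroups from a fixed list of at most $k\log q$. There are thus at most $(k\log q)^\ell$ classes.

For a class $B$, the image of $\mcH$ in $(\mcG/\mcF)^B$ has exactly $f$ elements $y_1,\ldots,y_f$, and any two of them differ in every coordinate. Each is determined by its first coordinate, so it can be read off from the projections onto pairs. Split $B$ as evenly as possible into $f$ parts, and on the $p$th part let $x$ be any lift of $y_p$. An element of $\mcH$ can agree with $x$ in only one of these parts. Hence $B$ contributes at least $|B|-\lceil|B|/f\rceil\ge(1-1/f)(|B|-1)$ to the distance. Summing by \eqref{eq:add} gives the theorem.
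\end{proof}

For nonabelian simple groups, and for $S_m$ with $m\ge5$, we have $f=q$ and may take $\ell=1$. The distance is then $(1-1/q)n-O(k)$. This is asymptotically optimal for all $k=o(n)$, because every point is within distance $(1-1/q)n$ of the diagonal subgroup.

\section{RPP over Abelian Groups in Small Dimension}

For Abelian $\mcG$, Theorem~\ref{thm:main} gives linear distance only when $k=O(\log n)$. We now extend this range. Kothari, Lin and Manohar \cite{KLM} gave a randomized algorithm which certifies that a random point is far from a binary code of dimension about $\frac13\log n\log\log n$. It combines the bucketing of \cite{BKW} with the Cauchy--Schwarz inequality on small sub-buckets. We use the same scheme. We replace its random choices by letting the sub-buckets grow from round to round, and we draw the point from a small bias space.

\begin{theorem}\label{thm:abelian}
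Let $\mcG$ be Abelian and $0<\eps<1$. There is an $\NC^2$ algorithm which, given $\mcH\le\mcG^n$ with $|\mcH|\le n^{(1-\eps)\log\log n}$, finds an $x$ with $\Delta(x,\mcH)\ge(1-1/q-3/\log n)\,n$.
\end{theorem}

\begin{proof}
Put $R=\lceil n^{1-\eps/2}\rceil$ and $T=\lceil\log n\rceil$. Let $a\ge0$ be the least integer with $R^a\ge|\mcH|$. Then $a\le(1-\eps/2)\log\log n+1$. The prefixes of the generating list generate a chain of subgroups whose consecutive indices are at most $q$. For $i<a$ let $\mcH_i$ be the first member of this chain of order at least $R^i$, and let $\mcH_a=\mcH$. Then $\mcH_0=1$ and $[\mcH_{i+1}:\mcH_i]\le qR$.

Define $M_0=1$, $N_0=n$, and
\[
D_i=M_iT^{2^{i+1}},\qquad M_{i+1}=2D_iM_i,\qquad N_{i+1}=D_iN_i .
\]
By induction, $2M_i=(2T^i)^{2^i}$ and $n\le N_i\le nM_i$. Since $2^a\le2(\log n)^{1-\eps/2}$, the numbers $M_i$, $D_i$ and $T^{2^i}$ are $n^{o(1)}$ for $i\le a$. In particular $qR\le N_i/D_i$.

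For each nontrivial character $\chi$ of $\mcG$ we build lists $\Lambda_0,\ldots,\Lambda_a$ of nontrivial characters of $\mcG^n$ with two properties:
\begin{itemize}
\item[(i)] $\Lambda_i$ has at most $N_i$ entries, each trivial on $\mcH_i$;
\item[(ii)] at most $M_i$ entries of $\Lambda_i$ depend on any given coordinate.
\end{itemize}
By (ii), no character occurs more than $M_i$ times in $\Lambda_i$.

The list $\Lambda_0$ consists of the characters $y\mapsto\chi(y_p)$ for $p\in[n]$. Given $\Lambda_i$, sort its entries into buckets by their restriction to $\mcH_{i+1}$. There are at most $qR$ buckets. Cut each bucket into cells of size $D_i$ and at most one smaller cell. This gives at most $N_i/D_i+qR\le2N_i/D_i$ cells. For each ordered pair of entries $\psi,\psi'$ that share a cell and are different as characters, put $\psi\overline{\psi'}$ into $\Lambda_{i+1}$. Property (i) is clear. Property (ii) holds because each entry belongs to at most $2D_i$ ordered pairs.

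Let $\beta_i(y)=N_i^{-1}\bigl|\sum_{\psi\in\Lambda_i}\psi(y)\bigr|$. At most $N_iM_i$ ordered pairs of entries of $\Lambda_i$ are equal as characters. The Cauchy--Schwarz inequality over the cells therefore gives
\[
\beta_i(y)^2\ \le\ \frac1{N_i^2}\cdot\frac{2N_i}{D_i}\bigl(N_{i+1}\beta_{i+1}(y)+N_iM_i\bigr)\ =\ 2\beta_{i+1}(y)+2T^{-2^{i+1}}.
\]
So $\beta_i(y)\ge3T^{-2^i}$ implies $\beta_{i+1}(y)\ge3T^{-2^{i+1}}$. Consequently
\begin{equation}\label{eq:cs}
\beta_a(y)<3T^{-2^a}\quad\Longrightarrow\quad\beta_0(y)<3/T .
\end{equation}

Let $Z$ be a $(1/n)$-biased multiset in $\mcG^n$. Expanding the square shows that the average of $\beta_a(x)^2$ over $x\in Z$ is at most $M_a/N_a+1/n\le n^{-1+o(1)}$. Summing over $\chi$, we find that some $x\in Z$ has $\beta_a(x)\le n^{-1/2+o(1)}$ for every $\chi$. This is far below $3T^{-2^a}=n^{-o(1)}$. By evaluating $\beta_a$ on $Z$ to $O(\log n)$ bits, the algorithm can thus select an $x$ with $\beta_a(x)<3T^{-2^a}$ for every $\chi$.

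Let $h\in\mcH$. By (i), $\beta_a(xh^{-1})=\beta_a(x)$, so \eqref{eq:cs} gives $\beta_0(xh^{-1})<3/T$ for every $\chi$. The fraction of coordinates on which $x$ and $h$ agree is
\[
\frac1q+\frac1q\sum_{\chi\ne1}\frac1n\sum_{p=1}^n\chi(x_ph_p^{-1})\ \le\ \frac1q+\frac3T .
\]
Finally, the subgroups $\mcH_i$ and the multiset $Z$ are computed in $\NC^2$. Each of the $O(\log\log n)$ rounds evaluates characters on generators, sorts and counts, which takes polynomial size and logarithmic depth.
\end{proof}

\section{Limitations of commutator methods}

We now show that any substantial improvement of Theorems~\ref{thm:main}, \ref{thm:linear} and~\ref{thm:fitting}, by whatever method, would improve the RPP over the cyclic group $\Z_q$.

\begin{lemma}\label{lem:embed}
Let $\mcP$ be a normal subgroup of $\mcG$. Given $M\le\Z_q^{qn}$ with $|M|\le q^d$, one can compute in polynomial time a subgroup $\mcP[M]\le\mcP^n$ with the following properties. It can be generated by $O(d)$ elements, and it is normalized by the diagonal subgroup of $\mcG^n$. From any $y\in\mcP^n$ one can compute in polynomial time a vector $\iota(y)\in\Z_q^{qn}$ with $\Delta(\iota(y),M)\ge\Delta(y,\mcP[M])$.
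\end{lemma}

\begin{proof}
View $v\in\Z_q^{qn}$ as a matrix with rows $v_g\in\Z_q^n$ indexed by $g\in\mcG$. Let $L\le\Z_q^n$ be generated by the rows of the elements of $M$, and put
\[
\mcP[M]=\langle g^z:g\in\mcP,\ z\in L\rangle .
\]
It suffices to let $z$ range over the rows of a generating set of $M$, and $M$ has a generating set of size at most $d\log q$. Conjugation by $(a,\ldots,a)$ sends $g^z$ to $(a^{-1}ga)^z$, so it preserves $\mcP[M]$.

Let $\iota(y)$ have entry $1$ at $(g,i)$ if $y_i=g$, and $0$ otherwise. For $v\in M$ put $h=\prod_{g\in\mcP}g^{v_g}\in\mcP[M]$, with the factors in any fixed order. If $v$ and $\iota(y)$ agree on column $i$, then $h_i=y_i$. So $y$ is at least as close to $h$ as $\iota(y)$ is to $v$.
\end{proof}

\begin{theorem}\label{thm:limits}
Fix $j\ge1$. Suppose that, for some $\kappa=\kappa(n)\to\infty$ and $r=r(n)>0$, one of the following holds.
\begin{itemize}
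\item[(a)] The RPP over $\mcG$ has a polynomial-time $(\rho_{j+1}n+\kappa,\ r)$-algorithm.
\item[(b)] The RPP over $\mcG$ has a polynomial-time $(\kappa,\ (1-1/f)n+r)$-algorithm, and $\mcF$ has nilpotency class at most $j$.
\end{itemize}
Then the RPP over $\Z_q$, on inputs of length $qn$, has a polynomial-time $(\Omega(\kappa^{1/j}),r)$-algorithm.
\end{theorem}

\begin{proof}
Consider a group of class at most $j$ and exponent dividing $q$ with $O(d)$ generators. Its $i$th lower central factor is Abelian and is generated by $O(d^i)$ commutators, so the group has order $q^{O(d^j)}$. Let the input be $M\le\Z_q^{qn}$ with $|M|\le q^d$, where $d$ is a sufficiently small constant multiple of $\kappa^{1/j}$.

In case (a), let $\mcH=\mcG[M]\,\gamma_{j+1}^n$. The bound just noted applies to $\mcH/\gamma_{j+1}^n$, so $\delta(\mcH)\le\rho_{j+1}n+\kappa$. The assumed algorithm finds a $y$ with $\Delta(y,\mcG[M])\ge\Delta(y,\mcH)\ge r$, and we output $\iota(y)$.

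In case (b), let $\mcH$ be the product of $\mcF[M]$ and the diagonal subgroup. Then $\delta(\mcH)\le1+O(d^j)\le\kappa$. Let $x$ be the output of the assumed algorithm. Choose $a\in\mcG$ such that $B=\{i:x_i\in\mcF a\}$ has size at least $n/f$. Define $y\in\mcF^n$ by $y_i=x_ia^{-1}$ for $i\in B$ and $y_i=1$ otherwise. If some $h\in\mcF[M]$ were at distance less than $r$ from $y$, then $h\cdot(a,\ldots,a)\in\mcH$ would be at distance less than $(1-1/f)n+r$ from $x$. So $\Delta(y,\mcF[M])\ge r$, and again we output $\iota(y)$.
\end{proof}

Over $\Z_q$, the best distance we know in dimension $d\ge\log^2n$ is of order $n\log n/d$. Each of the following would beat it.
\begin{itemize}
\item Improving Theorem~\ref{thm:main} by a factor $\omega((\log n)^{1-1/c})$ for a nilpotent group of class $c$, with $j=c$ and $k=n^{\Omega(1)}$. Apply (a) with $\kappa=k$.
\item Improving Theorem~\ref{thm:main} by a factor $\omega((\log n)^{1-1/j})$ for any group, at a constant rate $k/n$ strictly between $\rho_{j+1}$ and $\rho_j$. Apply (a) with $\kappa=\Theta(n)$.
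\item Achieving linear distance at a constant rate above $\rho_\infty$. Apply (a) with $\gamma_{j+1}=\gamma_\infty$.
\item Achieving distance $(1-1/f+\eps)n$ for $k=n^{\Omega(1)}$. Apply (b).
\end{itemize}

\section{Discussion}

The distance we can achieve over $\mcG$ is governed by its lower central series. It is linear at rates below $\rho_\infty$, and it is $n^{1-1/j}(\log n)^{1/j}$ at rates between $\rho_{j+1}$ and $\rho_j$. Two questions remain open. The first is to close the gap of $(\log n)^{1-1/j}$ between Theorems~\ref{thm:main} and~\ref{thm:limits}. The second is the original question of \cite{APY}: can one find, in polynomial time, a point at distance $\omega(\log n)$ from a subspace of $\F_2^n$ of dimension $n/2$? Our methods do not answer it, since the certificate of Lemma~\ref{lem:growth} never exceeds $1$ in an Abelian group.

\begin{thebibliography}{99}

\bibitem{APY} N.~Alon, R.~Panigrahy and S.~Yekhanin. Deterministic approximation algorithms for the nearest codeword problem. In \emph{APPROX-RANDOM}, LNCS 5687, pages 339--351, 2009.

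\bibitem{AKV} V.~Arvind, P.~P.~Kurur and T.~C.~Vijayaraghavan. Bounded color multiplicity graph isomorphism is in the \#L hierarchy. In \emph{IEEE Conference on Computational Complexity}, pages 13--27, 2005.

\bibitem{AS} V.~Arvind and S.~Srinivasan. The remote point problem, small bias spaces, and expanding generator sets. In \emph{STACS}, pages 59--70, 2010. arXiv:0909.5313.

\bibitem{AMN} Y.~Azar, R.~Motwani and J.~Naor. Approximating probability distributions using small sample spaces. \emph{Combinatorica} 18, 1998.

\bibitem{BKW} A.~Blum, A.~Kalai and H.~Wasserman. Noise-tolerant learning, the parity problem, and the statistical query model. \emph{J. ACM} 50, 2003.

\bibitem{Bri} M.~R.~Bridson. Binary subgroups of direct products. \emph{Enseign. Math.} 69:399--416, 2023.

\bibitem{BHMS} M.~R.~Bridson, J.~Howie, C.~F.~Miller III and H.~Short. On the finite presentation of subdirect products and the nature of residually free groups. \emph{Amer. J. Math.} 135, 2013.

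\bibitem{CMR} S.~Chen, C.~Moore and A.~Russell. Small-bias sets for nonabelian groups: derandomizing the Alon--Roichman theorem. arXiv:1304.5010, 2013.

\bibitem{For} G.~D.~Forney, Jr. On the Hamming distance properties of group codes. \emph{IEEE Trans. Inform. Theory} 38, 1992.

\bibitem{KLM} P.~K.~Kothari, A.~D.~Lin and P.~Manohar. Strongly refuting semirandom linear systems in subexponential time. arXiv:2609.30052, 2026.

\bibitem{LRZ} X.~Li, H.~Ren and Y.~Zhong. Many proof complexity generators inside one demi-bits generator. arXiv:2609.23228, 2026.

\bibitem{Luby} M.~Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM J. Comput.} 15, 1986.

\bibitem{Luks} E.~M.~Luks. Parallel algorithms for permutation groups and graph isomorphism. In \emph{FOCS}, 1986.

\bibitem{Rib} K.~A.~Ribet. Galois action on division points of Abelian varieties with real multiplications. \emph{Amer. J. Math.} 98, 1976.

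\bibitem{Rob} D.~J.~S.~Robinson. \emph{A Course in the Theory of Groups}. Second edition, Springer, 1996.

\bibitem{Val} L.~G.~Valiant. Graph-theoretic arguments in low-level complexity. In \emph{MFCS}, 1977.

\bibitem{Volk} B.~L.~Volk. Improved algorithms for the remote point problem. arXiv:2609.25765, 2026.

\end{thebibliography}

\end{document}
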